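\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pw}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\wC}{\widetilde{\mathbf{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

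\begin{document}

\title{The contact process in an evolving random environment\\ without a growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact process on a graph whose edges open and close according to an attractive, exponentially ergodic spin system of finite range. Seiler and Sturm proved that, under a growth condition, the critical infection rate does not depend on the initial state of the edges, and they asked whether this is always so. We answer their question. On a transitive graph, and for every choice of the rates, the possibility of survival is independent of the initial state if the graph is unimodular or if every edge is open with positive probability in equilibrium. On every non-unimodular transitive graph there is an environment for which the critical rate does depend on the initial state. If edges open spontaneously, independence holds on all connected graphs of bounded degree. This proves their conjecture for dynamical percolation and removes the growth condition from their criterion for complete convergence. The main tool is that exponential ergodicity forces the expected size of the history of an edge to decay exponentially, however fast the graph grows.
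\end{abstract}

\noindent\textbf{\textit{MSC2020 subject classifications.}} Primary 60K35; Secondary 82C22.

\section{Introduction}

The contact process of Harris \cite{Ha} describes an infection that spreads along the edges of a graph and from which individuals recover at a constant rate. If the contacts or the individuals change over time, one is led to run the process in a dynamic random environment. Environments acting on the vertices were studied by Broman \cite{Br}, Steif and Warfheimer \cite{SW} and Remenik \cite{Re}. Linker and Remenik \cite{LR} let the edges open and close independently, and Seiler and Sturm \cite{SS} let them follow a general spin system.

A basic question about these models is whether the phase transition depends on how the environment is started. The main theorem of \cite{SS} says that it does not, provided the environment forgets its initial state faster than the infection can spread. Here we determine what happens without this proviso.

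Let $G=(V,E)$ be an infinite connected graph with maximal degree $\Delta<\infty$. The \emph{contact process in an evolving random environment} (CPERE) is a Markov process $(\bfC_t,\bfB_t)_{t\ge0}$, where $\bfC_t\subset V$ is the set of infected vertices and $\bfB_t\subset E$ is the set of open edges. An infected vertex recovers at rate $r>0$ and infects across each open edge at rate $\lambda>0$. The \emph{background} $\bfB$ is autonomous: in state $B$, the edge $e$ flips at rate $q(e,B)$. We always assume the following.
\begin{enumerate}
\item The rates are \emph{attractive}: $q(e,B\setminus\{e\})$ is increasing and $q(e,B\cup\{e\})$ is decreasing in $B$.
\item They are bounded, and of \emph{finite range}: for some $R\ge1$, $q(e,B)$ depends only on the edges within distance $R$ of $e$.
\item In statements about \emph{transitive} (that is, vertex-transitive) graphs, they are invariant under all automorphisms of $G$.
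\end{enumerate}
Initial states are written as superscripts. The survival probability and the critical infection rate are
\[
\theta(C,B)=\theta(\lambda,r,C,B):=\Pw(\bfC^{C,B}_t\ne\emptyset\ \forall t\ge0),\qquad
\lambda_c(r,C,B):=\inf\{\lambda:\theta(\lambda,r,C,B)>0\}.
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass}
There are $K_0,\kappa>0$ such that for all $t\ge0$,
\[
p_t:=\sup_{e\in E}\big(\Pw(e\in\bfB^E_t)-\Pw(e\in\bfB^\emptyset_t)\big)\le K_0e^{-\kappa t}.
\]
\end{assumption}

The background then has a unique invariant law $\pi$, and we write $\theta^\pi(C)$ and $\lambda_c^\pi(r)$ when $\bfB_0\sim\pi$. Assumption~\ref{ass} follows from \cite[Assumption~1.1(ii)]{SS}, which asks for the same bound on the probability that $e$ is not yet permanently coupled at time $t$. The full Assumption~1.1 of \cite{SS} also contains reversibility, which we need only in Corollary~\ref{cor}.

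\begin{example}
In \emph{dynamical percolation} each edge opens at rate $\alpha>0$ and closes at rate $\beta>0$, so $\kappa=\alpha+\beta$. Further examples are noisy voter models and ferromagnetic stochastic Ising models at high temperature, and more generally all attractive systems in the regime $M<\varepsilon$ of \cite[Theorem~I.4.1]{Li}.
\end{example}

\section{Main results}

Let $G$ be transitive with exponential volume growth rate $\rho$, and let $c_1(\lambda,\rho)$ be the solution $c\in(0,1/\lambda)$ of $c\lambda-1-\log(c\lambda\Delta)=\rho$. Theorem~2.1 of \cite{SS} states that $\lambda_c(r,C,B)=\lambda_c^\pi(r)$ for all finite non-empty $C$ and all $B$ if the \emph{growth condition}
\begin{equation}\label{growth}
c_1(\lambda,\rho)>\rho/\kappa
\end{equation}
holds at one of these critical values. It always holds when $\rho=0$. When $\rho>0$, for instance on trees, it confines $\lambda$ to lie below a constant multiple of $\kappa$. Problem~1 of \cite{SS} asks whether the conclusion is true in general.

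The answer involves unimodularity. A transitive graph is \emph{unimodular} if the mass transport principle
\begin{equation}\label{mtp}
\sum_{y\in V}\Phi(x,y)=\sum_{y\in V}\Phi(y,x)
\end{equation}
holds for every $\Phi:V^2\to[0,\infty]$ that is invariant under the diagonal action of the automorphism group. All Cayley graphs, in particular all regular trees, are unimodular; see \cite[Section~8.2]{LyP}.

\begin{theorem}\label{main}
Let $G$ be transitive and let $\lambda,r>0$.
\begin{enumerate}
\item[(i)] For finite $C\subset V$, if $\theta(C,E)>0$, then $\theta(C,F)>0$ for some finite $F\subset E$.
\item[(ii)] Suppose that $G$ is unimodular, or that $\pi(e\text{ is open})>0$ for every $e\in E$. Then $\theta(C,B)>0$ holds either for all finite non-empty $C\subset V$ and all $B\subset E$, or for none. In particular $\lambda_c(r,C,B)=\lambda_c^\pi(r)$ for all such $C$ and $B$.
\end{enumerate}
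\end{theorem}

The hypothesis in (ii) cannot be dropped on any non-unimodular graph.

\begin{theorem}\label{counter}
Let $G$ be transitive and not unimodular. There is a background with $\pi=\delta_\emptyset$, satisfying Assumption~\ref{ass} and also \cite[Assumption~1.1]{SS}, such that for all $r>0$ and all finite non-empty $C$,
\[
\lambda_c(r,C,E)<\infty=\lambda_c^\pi(r)=\lambda_c(r,C,\emptyset).
\]
\end{theorem}

Thus a transitive graph is unimodular if and only if the critical infection rate is independent of the initial state for every background. If $G$ is also edge-transitive, the only case left out by Theorem~\ref{main}(ii) is that $G$ is non-unimodular and $\pi=\delta_\emptyset$. This case occurs, for example on the Diestel--Leader graph $DL(2,3)$.

The positive results rest on a property of the background alone. In the graphical representation of Section~\ref{sec:graph}, the \emph{history} $H_{s,t}(e)$ is the smallest set of edges whose states at time $s$ determine the state of $e$ at time $t$. Assumption~\ref{ass} says that the history is unlikely to be non-empty. We show that its expected size decays just as fast.

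\begin{theorem}\label{history}
On any $G$, transitive or not, $w_t:=\sup_{e\in E}\E|H_{0,t}(e)|$ satisfies $\lim_{t\to\infty}\frac1t\log w_t\le-\kappa$.
\end{theorem}

When edges open spontaneously, no symmetry is needed, and distant parts of the initial background have little effect, uniformly in time.

\begin{theorem}\label{uniform}
Let $G$ be any connected graph of bounded degree and suppose $\inf_e q(e,\emptyset)>0$. For all $\lambda,r,\varepsilon>0$ and finite $C\subset V$ there is a finite $F\subset E$ such that
\[
\big|\Pw(\bfC^{C,B}_t\cap A\ne\emptyset)-\Pw(\bfC^{C,B'}_t\cap A\ne\emptyset)\big|\le\varepsilon
\]
for all $t\ge0$, all $A\subset V$ and all $B,B'$ that agree on $F$. Moreover, $\theta(C,B)>0$ holds either for all finite non-empty $C$ and all $B$, or for none.
\end{theorem}

This lets us remove \eqref{growth} from the other general results of \cite{SS}. Let $\overline\nu$ be the upper invariant law, that is, the limit law of the CPERE started in $(V,E)$. Let $\cS$ be the set of $(\lambda,r)$ for which survival is possible, and let $V_n$ be the set of vertices within distance $n$ of a fixed vertex $o$. \emph{Complete convergence} means that for all $C$ and $B$,
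\[
(\bfC^{C,B}_t,\bfB^B_t)\Rightarrow\theta(C,B)\,\overline\nu+(1-\theta(C,B))\,\delta_\emptyset\otimes\pi\qquad\text{as }t\to\infty.
\]

\begin{corollary}\label{cor}
Let $G$ be transitive, let $q(e,\emptyset)>0$ for all $e$, and let \cite[Assumption~1.1]{SS} hold.
\begin{enumerate}
\item[(i)] $\overline\nu\ne\delta_\emptyset\otimes\pi$ if and only if $(\lambda,r)\in\cS$.
\item[(ii)] For finite $C$ and any $B$, the map $(\lambda,r)\mapsto\theta(\lambda,r,C,B)$ is continuous on the interior of $\cS$.
\item[(iii)] For $(\lambda,r)\in\cS$, complete convergence holds if and only if
\begin{gather}
\Pw(x\in\bfC^{C,B}_t\text{ for arbitrarily large }t)=\theta(C,B)\quad\text{for all }x,C,B,\label{cc1}\\
\lim_{n\to\infty}\liminf_{t\to\infty}\Pw(\bfC^{V_n,\emptyset}_t\cap V_n\ne\emptyset)=1.\label{cc2}
\end{gather}
\end{enumerate}
\end{corollary}

On edge-transitive graphs the condition $q(e,\emptyset)>0$ just says that $\pi\ne\delta_\emptyset$.

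\subsection{Outline}
Section~\ref{sec:disc} relates the results to earlier work and states open problems. Section~\ref{sec:graph} contains the graphical representation and a second moment bound. Theorems~\ref{history} and~\ref{main} are proved in Section~\ref{sec:infl}, Theorem~\ref{uniform} and Corollary~\ref{cor} in Section~\ref{sec:inv}, and Theorem~\ref{counter} in Section~\ref{sec:counter}.

\section{Discussion}\label{sec:disc}

Theorems~\ref{main} and~\ref{counter} settle Problem~1 of \cite{SS}. For dynamical percolation, \cite[Proposition~2.6]{SS} shows without \eqref{growth} that the interior and the closure of the survival region do not depend on the initial state. Conjecture~2 there asserts the same for $\lambda_c$. Theorem~\ref{uniform} proves this for the whole survival region, boundary included, and without transitivity. Hence results on the possibility of survival in stationary dynamical percolation, such as those of \cite{LR,HUVV,DM}, hold for every initial background.

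Corollary~\ref{cor}(iii) answers Problem~3 of \cite{SS} when edges open spontaneously. We state \eqref{cc2} with a limit inferior, which is the form used in the proof of \cite[Theorem~2.5]{SS}. The later work of Reitmeier and Seiler \cite{RS}, in which the asymptotic shape is shown not to depend on the initial background, concerns $\Z^d$, where \eqref{growth} is automatic. We know of no earlier result that removes \eqref{growth} for dependent backgrounds.

The proof in \cite{SS} shows that the infection eventually stays inside the region where the background is coupled. Without \eqref{growth} the infection may keep meeting uncoupled edges, so we argue differently, using the exponential growth rate $\gamma$ of the expected number of infected vertices. If $\gamma$ is small compared to $\kappa$, only finitely many initial edges matter. If $\gamma>0$, the infection survives. These two regimes overlap, and raising the recovery rate brings us into the overlap.

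Several ingredients have precedents. Histories are the update supports used in the information percolation of Lubetzky and Sly \cite{LS}. On graphs of subexponential growth, Theorem~\ref{history} follows from the finite speed of propagation; the point is that no bound on the growth is needed. Our second moment bounds are in the spirit of the tree-graph inequalities of Aizenman and Newman \cite{AN}. For the classical contact process on a group, the continuity of $\gamma$ and the fact that $\gamma>0$ implies survival are due to Swart \cite[Theorem~1.2]{Sw}. Campailla and Swart \cite{CS} recently used the growth rate to prove sharpness for additive systems on groups, and they point out the role of unimodularity there. The CPERE is not additive in the background, so these results do not apply to it.

Our arguments use the exponential rate in Assumption~\ref{ass}, which leaves the following question.

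\begin{problem}
Does $\lambda_c(r,C,B)=\lambda_c^\pi(r)$ hold on unimodular transitive graphs if the background is merely ergodic?
\end{problem}

We also do not decide Problems~4 and~5 of \cite{SS}, on complete convergence and extinction at criticality for general backgrounds on $\Z^d$.

\section{Graphical representation and basic facts}\label{sec:graph}

We identify each edge with its midpoint, so that the graph distance $d$ is defined on $\Lambda:=V\cup E$. The ball $\B_n(z)\subset\Lambda$ has at most $K\Delta^n$ elements. Here and below, $K$ denotes finite constants that may change from line to line.

\subsection{Construction of the CPERE}

We use independent Poisson processes of \emph{marks}. Each vertex receives recovery marks at rate $r$, and each edge receives arrows at rate $\lambda$ in either direction. Put $\bar q:=\sup q$. Each edge $e$ also receives opening marks and closing marks, at rate $\bar q$ each, with independent uniform labels $u\in[0,\bar q]$. In state $B$, an opening mark opens $e$ if $u<q(e,B\setminus\{e\})$, and a closing mark closes $e$ if $u<q(e,B\cup\{e\})$. By attractiveness, both maps preserve inclusion.

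An \emph{infection path} for a given background moves forward in time, avoids recovery marks, and jumps only along arrows whose edge is open at that moment. The set $\bfC^{C,B}_t$ consists of the endpoints at time $t$ of the infection paths for $\bfB^B$ that start in $C\times\{0\}$. The construction is \emph{monotone} in $(C,B)$, and it is \emph{additive} in $C$, meaning that $\bfC_t^{C,B}=\bigcup_{x\in C}\bfC_t^{\{x\},B}$.

Given the marks, the state of $e$ at time $t$ is a function of the states of finitely many edges at time $s\le t$. The history $H_{s,t}(e)$ is the set of variables on which this function actually depends. For a set-valued map $S$ we write $S(A):=\bigcup_{z\in A}S(z)$. Then
\begin{equation}\label{hist}
H_{s,u}(e)\subset H_{s,t}\big(H_{t,u}(e)\big)\quad(s\le t\le u),\qquad \Pw(H_{0,t}(e)\ne\emptyset)\le p_t .
\end{equation}
The second statement holds because a monotone function is constant if it agrees at $\emptyset$ and $E$.

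Let $\wC_{s,t}(x)$ be the set of vertices that can be reached from $(x,s)$ by time $t$ along arrows, ignoring recoveries and the background. Comparison with a branching process gives $\E|\wC_{s,t}(x)|\le e^{\lambda\Delta(t-s)}$. Let $N_{s,t}(x)$ be the union of the histories $H_{s,u}(f)$ over $u\in[s,t]$, over the edges $f$ incident to $\wC_{s,t}(x)$, and over all ways of deleting opening marks before the history is computed. If two backgrounds driven by the same marks agree on $N_{s,t}(x)$ at time $s$, then they have the same infection paths from $(x,s)$ up to time $t$. The deletions are needed only in Section~\ref{sec:inv}.

\subsection{Local families of random sets}

A non-increasing function $\phi:[0,\infty)\to(0,\infty)$ is \emph{rapidly decreasing} if $e^{Mn}\phi(n)\to0$ as $n\to\infty$ for every $M$. Consider random sets $S(z)\subset\Lambda$, indexed by a subset of $\Lambda$. We call this family \emph{local} if there is a rapidly decreasing $\phi$ such that, for all $z$ and $n$, the set $S(z)$ coincides, except on an event of probability at most $\phi(n)$, with a random subset of $\B_n(z)$ that is determined by the marks in $\B_n(z)$.

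For fixed $T$, the families $\bfC_T^{\{x\},E}$, $\wC_{0,T}(x)$, $H_{0,T}(e)$ and $N_{0,T}(x)$ are local. This is the usual finite speed of propagation. Call a sequence of marks in $[0,T]$ a \emph{chain} if its times increase and successive locations are within distance $2R$. The expected number of chains of $k=\lceil n/(100R)\rceil$ marks inside $\B_n(z)$ is at most $K\Delta^n(KT)^k/k!$, which decays faster than any exponential in $n$. If there is no such chain, then every chain that visits $\B_{n/2}(z)$ has diameter at most $n/50$. Each of the above sets is found by following at most one chain forward and one chain backward in time, so locality follows. Deleting marks only removes chains, so the same $\phi$ works after arbitrary deletions.

\begin{lemma}\label{local}
Let $S$ and $S'$ be local. There is a rapidly decreasing $\psi$ such that $\Pw(y\in S(z))$ and $\Pw(y\in S'(z))$ are at most $\psi(d(z,y))$, and
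\[
\big|\Cov\big(\1_{\{y\in S(z)\}},\1_{\{y'\in S'(z')\}}\big)\big|\le\psi(d(z,z'))\,\psi(d(z,y))\,\psi(d(z',y')).
\]
Every moment of $|S(z)|$ is bounded uniformly in $z$, and $\sigma:=\sup_z\sum_{z'}|\Cov(|S(z)|,|S(z')|)|$ is finite.
\end{lemma}

\begin{proof}
We may use the same $\phi$ for both families, with $\phi(0)=1$. Then $\Pw(y\in S(z))\le\phi(d(z,y)/3)$, and likewise for $S'$. Each of these two probabilities bounds the absolute value of the covariance. So does $4\phi(d(z,z')/3)$, because marks in disjoint balls are independent. The geometric mean of the three bounds gives the claim with $\psi(s)=(4\phi(s/3))^{1/3}$. Summing over $y,y',z'$ shows that $\sigma<\infty$. Finally, the $L^p$ norm of $|S(z)|$ is at most $\sum_y\psi(d(z,y))^{1/p}$.
\end{proof}

\begin{lemma}\label{second}
Let $S_1,S_2,\dots$ be independent copies of a local family $S$ whose values are subsets of its index set. Suppose $\sup_z\E|S(z)|\le m$ with $m>0$. Put $Z_0=\{z\}$ and $Z_k=S_k(Z_{k-1})$. There is a $K$, independent of $z$ and $n$, such that
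\[
\E|Z_n|^2\le K(n+1)\,m^n\max(1,m)^n,\qquad\text{and}\qquad \E|Z_n|^2\le Km^{2n}\ \text{ if }m>1.
\]
\end{lemma}

\begin{proof}
For finite $A$ we have $|S(A)|\le\sum_{z\in A}|S(z)|$. This sum has mean at most $m|A|$ and variance at most $\sigma|A|$. Hence $\E|Z_k|\le m^k$ and $\E|Z_{k+1}|^2\le m^2\,\E|Z_k|^2+\sigma m^k$. Iterating gives $\E|Z_n|^2\le m^{2n}+\sigma\sum_{k=0}^{n-1}m^{2n-2-k}$.
\end{proof}

\section{Influence of the initial background on survival}\label{sec:infl}

\subsection{The size of the histories}

\begin{proof}[Proof of Theorem~\ref{history}]
By \eqref{hist} and the independence of disjoint time intervals, $w_{s+t}\le w_sw_t$. Also $w_t\le\sup_x\E|N_{0,T}(x)|<\infty$ for $t\le T$, and $w_t\ge e^{-2\bar qt}$, since $H_{0,t}(e)=\{e\}$ if $e$ receives no background mark. Therefore $\frac1t\log w_t$ has a finite limit $-\kappa_0$.

Fix $T$. By \eqref{hist}, $H_{0,nT}(e)$ is contained in the set $Z_n$ of Lemma~\ref{second} built from $H_{(n-1)T,nT},\dots,H_{0,T}$, and we may take $m=w_T$. The Cauchy--Schwarz inequality gives $(\E|H_{0,nT}(e)|)^2\le p_{nT}\,\E|Z_n|^2$. Thus
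\[
w_{nT}^2\le K_0e^{-\kappa nT}\cdot K(n+1)\,w_T^n\max(1,w_T)^n ,
\]
where $K$ depends on $T$ but not on $n$. Take logarithms, divide by $nT$, and let first $n\to\infty$ and then $T\to\infty$. We obtain
\[
-2\kappa_0\le-\kappa-\kappa_0+\max(0,-\kappa_0).
\]
If $\kappa_0\le0$, this reads $\kappa\le0$, which is false. So $\kappa_0>0$, and the inequality becomes $\kappa_0\ge\kappa$.
\end{proof}

\subsection{The growth rate of the infection}

For the rest of this section $G$ is transitive. Put $m_t:=\E|\bfC_t^{\{o\},E}|$. The Markov property, monotonicity and additivity give $m_{s+t}\le m_sm_t$, and $e^{-rt}\le m_t\le e^{(\lambda\Delta-r)t}$. Hence
\begin{equation}\label{gamma}
\gamma=\gamma(r):=\lim_{t\to\infty}\tfrac1t\log m_t\ \text{ exists},\qquad m_t\ge e^{\gamma t}\ \text{ for all }t,\qquad \gamma\le\lambda\Delta-r.
\end{equation}
We write $S_k(x)$ for the set of infected vertices at time $kT$ when the CPERE is started at time $(k-1)T$ in $(\{x\},E)$. The value of $T$ will be specified in each proof.

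\begin{lemma}\label{rate}
The map $r\mapsto\gamma(r)$ is continuous. If $\gamma\ge0$, then for each $\varepsilon>0$ there is a $K$ with $\E|\bfC_t^{\{o\},E}|^2\le Ke^{2(\gamma+\varepsilon)t}$ for all $t$.
\end{lemma}

\begin{proof}
Raise $r$ to $r+\delta$ by adding independent recovery marks. A given infection path of duration $t$ avoids them with probability $e^{-\delta t}$. Hence $\gamma(r)-\delta\le\gamma(r+\delta)\le\gamma(r)$.

For the second claim choose $T$ with $m_T\le m:=e^{(\gamma+\varepsilon)T}$, and apply Lemma~\ref{second} to the $S_k$ with $Z_0=\{o\}$. For $t\in[nT,(n+1)T]$, monotonicity gives $\bfC_t^{\{o\},E}\subset\wC_{nT,(n+1)T}(Z_n)$. The second moment of the size of this set is at most $K\E|Z_n|^2\le Km^{2n}$.
\end{proof}

The next lemma bounds the influence of a single initial edge. For a non-negative kernel $g$ between subsets of $\Lambda$ and $c>0$, let
\[
\|g\|_c:=\sup_y\sum_{y'}g(y,y')\,e^{c\,d(y,y')}.
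\]
This norm is submultiplicative under matrix products.

\begin{lemma}\label{approach}
There are $T,c,K>0$ and kernels $g_n$ on $V\times E$ with $\|g_n\|_c\le Ke^{(\gamma-\kappa/2)nT}$ such that for all $z\in V$, $B,B'\subset E$ and $t\ge0$,
\begin{align}
\Pw\big(\bfC_s^{\{z\},B}\ne\bfC_s^{\{z\},B'}\text{ for some }s\big)&\le\sum_{e\in B\sd B'}\ \sum_{n\ge0}g_n(z,e),\label{app1}\\
\E\big|\bfC_t^{\{z\},B}\sd\bfC_t^{\{z\},B'}\big|&\le\sum_{e\in B\sd B'}\ \sum_{n:\,nT<t}g_n(z,e)\,m_{(t-(n+1)T)^+}.\label{app2}
\end{align}
\end{lemma}

\begin{proof}
By Theorem~\ref{history} we can fix $T$ with $m_Tw_T<e^{(\gamma-\kappa/2)T}$. Let $H_k:=H_{(k-1)T,kT}$. For a large $D$, chosen below, let $N_k(x)$ be the union of $N_{(k-1)T,kT}(x)$ and the edges within distance $D$ of $x$. Let $\cA_n(z,e,x,f)$ be the event that there are vertices $z=x_0,\dots,x_n=x$ and edges $e=f_0,\dots,f_n=f$ with
\[
x_k\in S_k(x_{k-1}),\qquad f_{k-1}\in H_k(f_k),\qquad d(x_{k-1},f_{k-1})>D\qquad(1\le k\le n).
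\]
It depends only on the marks up to time $nT$.

\emph{Step 1: the first approach.} Suppose a path from $(z,0)$ up to time $t$ is an infection path for exactly one of $\bfB^B$ and $\bfB^{B'}$, and let $x_k$ be its position at time $kT$. We claim that there are $e\in B\sd B'$, $n$ with $nT<t$, and $f\in N_{n+1}(x_n)$ such that $\cA_n(z,e,x_n,f)$ occurs.

By monotonicity, $x_k\in S_k(x_{k-1})$. For some $l$ with $lT<t$, the path uses during $(lT,(l+1)T]$ an arrow on an edge where the two backgrounds differ. So at time $lT$ they differ at some $f_l\in N_{l+1}(x_l)$. Going backward, we find edges $f_{k-1}\in H_k(f_k)$ at which they differ at time $(k-1)T$, ending with $e:=f_0\in B\sd B'$. Let $n$ be the first index with $f_n\in N_{n+1}(x_n)$. Then $d(x_k,f_k)>D$ for $k<n$, and the claim follows.

\emph{Step 2: decoupling.} Let $\psi$ be given by Lemma~\ref{local} for $S_1$ and $H_1$. It does not depend on $D$. Put $\eta:=\psi(0)^{1/2}\psi(D/2)^{1/4}$ and
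\[
a(x,x'):=\Pw(x'\in S_1(x))+\eta\,\psi(d(x,x')),\qquad b(f',f):=\Pw(f\in H_1(f'))+\eta\,\psi(d(f',f))^{1/2}.
\]
If $d(x,f)>D$, then one of $d(x,f')$ and $d(f',f)$ exceeds $D/2$. In both cases
\[
\psi(d(x,f'))\,\psi(d(f',f))\le\eta^2\,\psi(d(f',f))^{1/2}.
\]
Lemma~\ref{local} therefore gives $\Pw(x'\in S_1(x),\,f\in H_1(f'))\le a(x,x')\,b(f',f)$. A union bound over the two sequences, with the independence of the time blocks, yields
\[
\Pw(\cA_n(z,e,x,f))\le a^n(z,x)\,b^n(f,e),
\]
where $a^n$ and $b^n$ are matrix powers. As $c\downarrow0$ and $D\to\infty$, the norms $\|a\|_c$ and $\|b\|_c$ tend to $m_T$ and $w_T$. We fix $c$ and $D$ with $\|a\|_c\|b\|_c\le e^{(\gamma-\kappa/2)T}$.

\emph{Step 3: summation.} Let $h(x,f):=\E\big[|\wC_{0,T}(x)|\1_{\{f\in N_1(x)\}}\big]$. By Lemma~\ref{local} and the Cauchy--Schwarz inequality, $\|h\|_c<\infty$. So $g_n:=a^nhb^n$ satisfies the stated norm bound. Since $\Pw(f\in N_{n+1}(x))\le h(x,f)$, Steps 1 and 2 give \eqref{app1}.

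Each vertex $y$ counted in \eqref{app2} is the endpoint of a path as in Step 1. If $t\le(n+1)T$, then $y\in\wC_{nT,(n+1)T}(x_n)$. Otherwise $y$ is infected at time $t$ in the CPERE started at time $(n+1)T$ in $(\wC_{nT,(n+1)T}(x_n),E)$. Now sum over $e,n,x_n,f$, using that the marks before $nT$, in $(nT,(n+1)T]$, and after $(n+1)T$ are independent. This gives \eqref{app2}.
\end{proof}

We will use the following variance identity \cite[Theorem~1.5]{LP}. Write the marks as pairs $(\xi,s)$ of a type and a time, with intensity $\nu(d\xi)\,ds$, and let $\mathcal F_{s-}$ be generated by the marks before time $s$. If $X$ is a square integrable function of the marks and $D_{\xi,s}X$ is its change when $(\xi,s)$ is inserted, then
\begin{equation}\label{variance}
\Var X=\E\int_0^\infty\!\!\int\E[D_{\xi,s}X\mid\mathcal F_{s-}]^2\,\nu(d\xi)\,ds.
\end{equation}

\begin{proposition}\label{positive}
If $\gamma>0$, then $\theta(\{o\},E)>0$.
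\end{proposition}

\begin{proof}
Write $\bfC_t=\bfC_t^{\{o\},E}$. For $\mu\in(\gamma,\gamma+1]$ let
\[
X:=\int_0^\infty e^{-\mu t}|\bfC_t|\,dt,\qquad\chi:=\E X,\qquad u(C,B):=\int_0^\infty e^{-\mu t}\,\E|\bfC_t^{C,B}|\,dt.
\]
By Lemma~\ref{rate}, $X$ is square integrable. By \eqref{gamma}, $\chi\ge1/(\mu-\gamma)\ge1$. We show that $\Var X\le K\chi^2$, where here and in the rest of the proof $K$ does not depend on $\mu$.

By the Markov property, $\E[D_{\xi,s}X\mid\mathcal F_{s-}]$ equals $e^{-\mu s}$ times the change in $u$ caused by applying $\xi$ to the state $(C,B)$ just before time $s$. Arrows and recovery marks that change this state have total rate at most $(r+\lambda\Delta)|C|$. By additivity, each of them changes $u$ by at most $\chi$.

For the background marks put $J:=\sum_ne^{-\gamma nT}g_n$, with $T,c,g_n$ from Lemma~\ref{approach}. Then $\|J\|_c<\infty$. We have
\[
\int_{nT}^\infty e^{-\mu t}m_{(t-(n+1)T)^+}\,dt\le e^{-\mu nT}(T+\chi)\le(T+1)\chi\, e^{-\gamma nT}.
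\]
So additivity and \eqref{app2} give
\[
|u(C,B)-u(C,B\sd\{e\})|\le(T+1)\chi\sum_{z\in C}J(z,e).
\]
Choose $p>1$ with $cp>\log\Delta$. Since $J(z,e)\le\|J\|_ce^{-c\,d(z,e)}$, H\"older's inequality shows that $\sum_{z\in C}J(z,e)\le K|C|^{1-1/p}$ for every $e$. Also $\sum_e\sum_{z\in C}J(z,e)\le\|J\|_c|C|$. Hence
\[
\sum_{e\in E}\Big(\sum_{z\in C}J(z,e)\Big)^2\le K|C|^{2-1/p}.
\]
Inserting these bounds in \eqref{variance}, we get
\[
\Var X\le K\chi^2\int_0^\infty e^{-2\gamma s}\,\E|\bfC_s|^{2-1/p}\,ds .
\]
By Jensen's inequality and Lemma~\ref{rate}, $\E|\bfC_s|^{2-1/p}\le Ke^{(2-1/p)(\gamma+\varepsilon)s}$. As $\gamma>0$, we can choose $\varepsilon$ with $(2-1/p)(\gamma+\varepsilon)<2\gamma$. So the integral is finite, and $\Var X\le K\chi^2$.

The Paley--Zygmund inequality now gives $\Pw(X\ge\chi/2)\ge1/(4+4K)$. Since $X\le\int_0^\infty|\bfC_t|\,dt$ and $\chi\to\infty$ as $\mu\downarrow\gamma$, this integral is infinite with positive probability. It is almost surely finite when the infection dies out.
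\end{proof}

\subsection{Independence of the initial state}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By additivity and transitivity we may take $C=\{o\}$. Suppose $\theta(\{o\},E)>0$. If $\gamma<\kappa/2$, then $\sum_e\sum_ng_n(o,e)<\infty$. By \eqref{app1},
\[
\theta(\{o\},E)-\theta(\{o\},F)\le\sum_{e\notin F}\sum_ng_n(o,e),
\]
and the right side is smaller than $\theta(\{o\},E)$ for a suitable finite $F$.

If $\gamma(r)\ge\kappa/2$, then by \eqref{gamma} and Lemma~\ref{rate} there is an $r'>r$ with $0<\gamma(r')<\kappa/2$. Proposition~\ref{positive} gives $\theta(\lambda,r',\{o\},E)>0$. The first case then provides a finite $F$ with
\[
\theta(\lambda,r,\{o\},F)\ge\theta(\lambda,r',\{o\},F)>0.
\]

(ii) By monotonicity, additivity, transitivity and (i), it suffices to show that $\theta(\{o\},F)>0$ for a finite $F$ implies $\theta(\{o\},\emptyset)>0$.

Suppose first that every edge is open with positive $\pi$-probability. For large $t$, each of the events $\{e\in\bfB_t^\emptyset\}$, $e\in F$, has positive probability. These events are increasing in the opening marks and decreasing in the closing marks, so they are positively correlated by the Harris--FKG inequality \cite[Theorem~1.4]{LP}. Hence
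\[
\theta(\{o\},\emptyset)\ge e^{-rt}\,\Pw(F\subset\bfB_t^\emptyset)\,\theta(\{o\},F)>0.
\]

Suppose instead that $G$ is unimodular. Apply \eqref{mtp} to $\Phi(x,y)=\sum_{e\ni x}\sum_{f\ni y}\Pw(f\in H_{0,t}(e))$. This gives $\sum_e\Pw(f\in H_{0,t}(e))\le\Delta w_t$ for every edge $f$, and therefore
\[
\Pw(\bfB^F_t\ne\bfB^\emptyset_t)\le|F|\,\Delta\, w_t .
\]
By Theorem~\ref{history} we can fix $t$ such that this is smaller than $\theta(\{o\},F)$. Then, with positive probability, the infection survives from $(\{o\},F)$ and the two backgrounds coincide from time $t$ on. So there is a vertex $x$ such that the infection started from $x$ at time $t$ survives in $\bfB^\emptyset$ with positive probability. This event is independent of the recovery marks before time $t$. Hence $\theta(\{o\},\emptyset)=\theta(\{x\},\emptyset)>0$.

The statement about $\lambda_c^\pi$ follows from $\theta(C,\emptyset)\le\theta^\pi(C)\le\theta(C,E)$.
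\end{proof}

\section{Spontaneous opening and invariant laws}\label{sec:inv}

\subsection{Uniform dependence on the initial background}

In this subsection $G$ need not be transitive, and $\alpha:=\inf_eq(e,\emptyset)>0$. The idea is that an opening mark on an edge that is already open has no effect on the process started from the larger background. Such marks can be resampled after an infection path has been chosen.

Fix $T$ with $w_T<1/8$. For $\delta\in(0,\alpha]$, call an opening mark \emph{free} if its label is less than $\delta$. A free mark opens its edge in every configuration. Let $\overline H_k(e)$ be the union of the histories $H_{(k-1)T,kT}(e)$ over all ways of deleting free marks. This family is local, with a function $\phi$ that does not depend on $\delta$, and
\[
\Pw\big(\overline H_1(e)\ne H_{0,T}(e)\big)\le2\phi(n)+\delta T|\B_n(e)|\qquad\text{for every }n.
\]
Since second moments are bounded uniformly in $\delta$, we can fix $\delta$ such that $\sup_e\E|\overline H_1(e)|\le1/4$.

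Let $B'\subset B$, and let $\bfB=\bfB^B$ be driven by the marks $\Xi$. Delete from $\Xi$ the free marks that fall on edges open in $\bfB$, and call the result $\Xi'$. This does not change $\bfB$. Let $\Pi$ be an independent Poisson process of rate $\delta$ on each edge. Define $\bfB'$ to start in $B'$, to follow $\Xi'$, and in addition to open $e$ at each point $(e,t)\in\Pi$ with $e\in\bfB_{t-}$.

The pair $(\bfB,\bfB')$ is a finite range particle system with $\bfB'_t\subset\bfB_t$. Whatever the state of $\bfB$, each edge of $\bfB'$ is opened unconditionally at rate $\delta$ and receives the remaining marks at their usual rates. So $\bfB'$ has the law of $\bfB^{B'}$.

From any time $s$ on, $\bfB'$ lies between $\bfB$ and the process started in $\bfB'_s$ and driven by $\Xi'$ alone. Two facts follow.
\begin{enumerate}
\item[(a)] If $\bfB$ and $\bfB'$ agree on $\overline H_k(e)$ at time $(k-1)T$, then they agree at $e$ at time $kT$.
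\item[(b)] If they agree on $N_{s,t}(x)$ at time $s$, then they have the same infection paths from $(x,s)$ up to time $t$.
\end{enumerate}

\begin{lemma}\label{hidden}
There are random variables $Y_n(e)$, determined by the background marks up to time $nT$, such that $\Pw(e\in\bfB_{nT}\setminus\bfB'_{nT}\mid\Xi)\le Y_n(e)$ for all $B'\subset B$. For every $M>0$ there is an integer $L\ge1$ such that $\E\,Y_n(e)^L\le e^{-Mn}$ for all $n$ and $e$.
\end{lemma}

\begin{proof}
Put $A_n=\{e\}$ and $A_{k-1}=\overline H_k(A_k)$. By (a), the two processes agree at $e$ at time $nT$ if they agree on $A_k$ at time $kT$ for some $0\le k\le n$. Let $\ell_k(f)$ be the time from the last background mark of $\Xi$ at $f$ to $kT$, truncated at $T$. If $\Pi$ has a point at $f$ in $(kT-\ell_k(f),kT]$, then the two processes agree at $f$ at time $kT$. Given $\Xi$, these events are independent for different pairs $(k,f)$. So we may take
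\[
Y_n(e):=\1_{\{A_0\ne\emptyset\}}\prod_{k=1}^nU_k(A_k),\qquad U_k(A):=1-\prod_{f\in A}\big(1-e^{-\delta\ell_k(f)}\big).
\]

Choose an integer $p\ge2$ with $2^{-p}\le e^{-M}$. We claim that for $L$ large enough,
\begin{equation}\label{drift}
\E\big[|\overline H_1(A)|^p\,U_1(A)^L\big]\le e^{-M}|A|^p\qquad\text{for all finite }A\subset E.
\end{equation}
For $A\ne\emptyset$ let $W:=|A|^{-1}\sum_{f\in A}|\overline H_1(f)|$, so that $|\overline H_1(A)|\le|A|W$. We have $\E W\le1/4$. By Lemma~\ref{local}, $\Var W\le\sigma/|A|$, and each moment of $W$ is bounded uniformly in $A$. Hence
\[
\E|W-\E W|^p\le(\Var W)^{1/2}\big(\E|W-\E W|^{2p-2}\big)^{1/2}\le K|A|^{-1/2}.
\]
So there is a $k_0$ such that $\E W^p\le2^{-p}$ whenever $|A|>k_0$, which gives \eqref{drift} for these sets. For $|A|\le k_0$ and $0<\tau\le T$,
\[
\E\,U_1(A)^{2L}\le2\bar qk_0\tau+\big(1-(1-e^{-\delta\tau})^{k_0}\big)^{2L}.
\]
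This is arbitrarily small if first $\tau$ is small and then $L$ is large. The Cauchy--Schwarz inequality now gives \eqref{drift} for the remaining sets.

The set $A_k$ is determined by the marks after time $kT$. Bound $\1_{\{A_0\ne\emptyset\}}$ by $|A_0|^p$, and integrate over the time blocks $1,\dots,n$ in this order, using \eqref{drift} each time. This yields $\E\,Y_n(e)^L\le e^{-Mn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
By passing to $B\cup B'$ and $B\cap B'$, we may assume $B'\subset B$ and use the coupling above. On the event $\{\bfC_t^{C,B}\cap A\ne\emptyset\}$, choose an infection path for $\bfB$ from $C\times\{0\}$ to $A\times\{t\}$ as a measurable function of $\Xi$. We bound the probability that it is not an infection path for $\bfB'$.

By (b) and Lemma~\ref{hidden}, the conditional probability given $\Xi$ that the path uses during $(nT,(n+1)T]$ an edge that is closed in $\bfB'$ is at most
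\[
Q_n:=\max_{x\in\wC_{0,nT}(C)}\ \sum_{f\in N_{nT,(n+1)T}(x)}Y_n(f).
\]
Take $L$ from Lemma~\ref{hidden} with $M=\lambda\Delta T+1$. The objects $\wC_{0,nT}$, $Y_n$ and $N_{nT,(n+1)T}$ depend on disjoint sets of marks, so they are independent. Bounding the maximum in $Q_n^L$ by a sum and using Jensen's inequality, we get
\[
\E\,Q_n^L\le\E|\wC_{0,nT}(C)|\cdot\sup_x\E|N_{0,T}(x)|^L\cdot e^{-Mn}\le K|C|e^{-n}.
\]
Thus there is an $n_0$ with $\sum_{n\ge n_0}\E\,Q_n\le\varepsilon/2$. Choose a finite $F$ that contains $N_{0,n_0T}(C)$ with probability at least $1-\varepsilon/2$. On this event, if $B$ and $B'$ agree on $F$, then by (b) the path is not blocked up to time $n_0T$. Neither $n_0$ nor $F$ depends on $t,A,B,B'$, so the inequality is proved.

Taking $A=V$ and $t\to\infty$, we see that $\theta(C,E)>0$ implies $\theta(C,F)>0$ for some finite $F$. Since $\alpha>0$ and $G$ is connected, the process started in any $(\{x\},\emptyset)$ contains $(C,F)$ at time $1$ with positive probability. Hence $\theta(\{x\},\emptyset)>0$, and the last claim follows by monotonicity.
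\end{proof}

\subsection{Continuity and complete convergence}

We use the following results of \cite[Propositions~6.1, 6.3, 6.16 and~6.20]{SS}, none of which requires \eqref{growth}. Under the hypotheses of Corollary~\ref{cor}, for all $C$, $B$ and finite $A\subset V$:
\begin{enumerate}
\item[(F1)] $\Pw(\bfC^{C,\pi}_t\cap A\ne\emptyset)=\Pw(\bfC^{A,\pi}_t\cap C\ne\emptyset)$.
\item[(F2)] $\theta^\pi(A)$ is the $\overline\nu$-probability that some vertex of $A$ is infected.
\item[(F3)] $\limsup_{t\to\infty}\Pw(\bfC_t^{C,B}\cap A\ne\emptyset)\le\theta(C,B)\,\theta^\pi(A)$.
\item[(F4)] If $\Pw(\bfC_t^{C,B}\cap A\ne\emptyset)\to\theta(C,B)\,\theta^\pi(A)$ for all such $C,B,A$, then complete convergence holds.
\end{enumerate}
The argument below follows \cite[Section~6]{SS}, with Theorem~\ref{uniform} in place of the growth condition.

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from (F2) and Theorem~\ref{uniform}. For the other parts we note that
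\begin{equation}\label{large}
\theta(V_n,\emptyset)\to1\quad\text{as }n\to\infty,\qquad\text{if }(\lambda,r)\in\cS.
\end{equation}
Indeed, the limit is the probability that $\bfC^{\{x\},\emptyset}$ survives for some $x$. This event has positive probability and is invariant under the automorphisms of $G$, which act ergodically on the marks.

We also use that, for finite $A$ and $F$, the process started in $(\{x\},\emptyset)$ contains $(A,F)$ at time $1$ with positive probability. By monotonicity and the conditional Borel--Cantelli lemma, the process therefore contains $(A,F)$ at arbitrarily large times, almost surely on the event that $x$ is infected at arbitrarily large times. Likewise, almost surely on survival, at some integer time all vertices of some ball of radius $n$ are infected. Let $\mathcal D_{n,t}$ be the event that this happens by time $t$.

(ii) Probabilities of events concerning $\bfC$ in a bounded time interval are continuous in $(\lambda,r)$, by the coupling of \cite[Lemma~4.3]{SS}. So $\theta$, being a decreasing limit of such probabilities, is upper semicontinuous. For $(\lambda,r)$ in the interior of $\cS$, pick $(\lambda',r')\in\cS$ with $\lambda'<\lambda$ and $r'>r$. For all parameters near $(\lambda,r)$, the strong Markov property and monotonicity give
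\[
\theta(C,B)\ge\Pw(\mathcal D_{n,t})\,\theta(\lambda',r',V_n,\emptyset).
\]
Let the parameters tend to $(\lambda,r)$, then $t\to\infty$, then $n\to\infty$. By \eqref{large}, $\theta$ is lower semicontinuous at $(\lambda,r)$.

(iii) Assume \eqref{cc1} and \eqref{cc2}. By \eqref{cc1}, the process almost surely contains $(V_n,F)$ at some time if it survives. The strong Markov property gives, for all $C,B,A$ and finite $F$,
\begin{equation}\label{restart}
\liminf_{t\to\infty}\Pw(\bfC^{C,B}_t\cap A\ne\emptyset)\ge\theta(C,B)\liminf_{t\to\infty}\Pw(\bfC_t^{V_n,F}\cap A\ne\emptyset).
\end{equation}
Let $A$ be finite. By Theorem~\ref{uniform}, monotonicity and (F1), we can choose $F$ such that for all $t$,
\[
\Pw(\bfC_t^{V_n,F}\cap A\ne\emptyset)\ge\Pw(\bfC_t^{V_n,E}\cap A\ne\emptyset)-\varepsilon\ge\Pw(\bfC_t^{A,\pi}\cap V_n\ne\emptyset)-\varepsilon.
\]
Apply \eqref{restart} with $F=\emptyset$ to the last probability, using Fatou's lemma for the average over $\pi$. We find that the left side of \eqref{restart} is at least
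\[
\theta(C,B)\,\theta^\pi(A)\liminf_{t\to\infty}\Pw(\bfC_t^{V_n,\emptyset}\cap V_n\ne\emptyset)-\varepsilon.
\]
Now \eqref{cc2}, (F3) and (F4) give complete convergence.

Conversely, complete convergence and (F2) give $\Pw(\bfC_t^{C,B}\cap V_n\ne\emptyset)\to\theta(C,B)\theta^\pi(V_n)$. With \eqref{large} this yields \eqref{cc2}. It also shows that, with probability at least $\theta(C,B)\theta^\pi(V_n)$, some vertex of $V_n$ is infected at arbitrarily large times. On this event the same holds almost surely for every vertex. Letting $n\to\infty$ gives \eqref{cc1}.
\end{proof}

\section{Contact process on a killed voter model}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{counter}]
Write $\Gamma_x$ for the stabiliser of $x$ in the automorphism group. Since $G$ is not unimodular, there are neighbours $x,y$ whose orbits satisfy $a:=|\Gamma_xy|>b:=|\Gamma_yx|$; see \cite[Section~8.2]{LyP}. Let $\vec E$ be the orbit of the oriented edge $(x,y)$. Every vertex has out-degree $a$ and in-degree $b$ in $\vec E$. As $a\ne b$, no edge occurs in $\vec E$ with both orientations, and we regard $\vec E$ as a subset of $E$. For $e\in\vec E$, let $e^+$ be its head, and call $f\in\vec E$ a \emph{parent} of $e$ if $f^+$ is the tail of $e$. Each edge of $\vec E$ has $b$ parents and is a parent of $a$ edges.

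The background is as follows. Every edge closes at rate $1/2$, and every edge of $\vec E$ copies the state of each of its parents at rate $1$. This spin system is attractive, invariant and of range $1$. We construct it from killing marks and copying marks. These preserve inclusion, and the chain argument of Section~\ref{sec:graph} applies to them unchanged.

Tracing an edge backward through the copying marks gives a single line of ancestors, which is killed at rate $1/2$. So $\Pw(e\in\bfB^E_t)=e^{-t/2}$, while $\emptyset$ is absorbing. Hence Assumption~\ref{ass} holds, and $\pi=\delta_\emptyset$ is trivially reversible. An edge fails to be permanently coupled at time $t$ only if it is open in $\bfB^E$ at time $t$ or opens later. This has probability at most $(1+2b)e^{-t/2}$, so \cite[Assumption~1.1]{SS} holds as well. Started from $\emptyset$, no edge ever opens, so $\lambda_c^\pi(r)=\lambda_c(r,C,\emptyset)=\infty$.

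Because ancestors are unique, the sets $\bfB_1^{\{e\}}$, $e\in\vec E$, are disjoint. There are $a^k$ lines of $k$ successive descendants of $e$. Each is the unkilled ancestral line of its last edge at time $1$ with probability $e^{-b-1/2}/k!$. Therefore
\[
\E|\bfB_1^{\{e\}}|=e^{a-b-1/2}>1.
\]
Define a local family on $\vec E$ by
\[
S(e):=\big\{f\in\bfB_1^{\{e\}}:\ f^+\in\bfC_1^{\{e^+\},\{e\}}\big\}.
\]
The mean $m:=\E|S(e)|$ does not depend on $e$. We claim that $m>1$ for large $\lambda$.

Condition on the background and recovery marks, and let $f\in\bfB_1^{\{e\}}$. There are edges $e=e_0,\dots,e_k=f$, each a parent of the next, and times $0=t_0<\dots<t_{k+1}=1$, such that $e_i$ is open during $[t_i,t_{i+1})$. The recovery marks at the endpoints of $e_i$ cut this interval into finitely many pieces. If, for every $i$, each piece contains arrows in both directions along $e_i$, then $f^+$ is infected at time $1$. The probability of this tends to $1$ as $\lambda\to\infty$. The claim follows from Fatou's lemma.

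Fix $\lambda$ with $m>1$. Let $Z_n$ be as in Lemma~\ref{second}, with $Z_0=\{e\}$ and with $S_k$ defined from the marks in $(k-1,k]$. By disjointness $\E|Z_n|=m^n$, and by Lemma~\ref{second} $\E|Z_n|^2\le Km^{2n}$. Hence $\Pw(Z_n\ne\emptyset)\ge1/K$ for all $n$. By monotonicity and induction, $f\in Z_n$ implies $f\in\bfB_n^{\{e\}}$ and $f^+\in\bfC_n^{\{e^+\},\{e\}}$. So $\theta(\{e^+\},\{e\})\ge1/K$. Every vertex is the head of an edge of $\vec E$, and therefore $\lambda_c(r,C,E)\le\lambda$ for every non-empty $C$.
\end{proof}

\begin{remark}
In this example the history of an edge has at most one element, yet a single open edge has descendants forever with positive probability. This is what the mass transport principle rules out in the proof of Theorem~\ref{main}(ii). The infection survives from one open edge, in agreement with Theorem~\ref{main}(i).
\end{remark}

\begin{thebibliography}{99}
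\small
\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).
\bibitem{Br} E. I. Broman. Stochastic domination for a hidden Markov chain with applications to the contact process in a randomly evolving environment. \emph{Ann. Probab.} 35 (2007).
\bibitem{CS} C. Campailla and J. M. Swart. Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. arXiv:2611.11441 (2026).
\bibitem{DM} A. Deshayes and R. Marchand. The contact process can survive on a slightly subcritical dynamical percolation cluster. arXiv:2602.19794 (2026).
\bibitem{Ha} T. E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974).
\bibitem{HUVV} M. Hil\'ario, D. Ungaretti, D. Valesin and M. E. Vares. Results on the contact process with dynamic edges or under renewals. \emph{Electron. J. Probab.} 27 (2022).
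\bibitem{LP} G. Last and M. D. Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150 (2011), 663--690.
\bibitem{Li} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{LR} A. Linker and D. Remenik. The contact process with dynamic edges on $\Z$. \emph{Electron. J. Probab.} 25 (2020).
\bibitem{LS} E. Lubetzky and A. Sly. Information percolation and cutoff for the stochastic Ising model. \emph{J. Amer. Math. Soc.} 29 (2016).
\bibitem{LyP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{RS} M. Reitmeier and M. Seiler. Shape theorem for the contact process in a dynamical random environment. arXiv:2508.16330 (2025).
\bibitem{Re} D. Remenik. The contact process in a dynamic random environment. \emph{Ann. Appl. Probab.} 18 (2008).
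\bibitem{SS} M. Seiler and A. Sturm. Contact process in an evolving random environment. \emph{Electron. J. Probab.} 28 (2023). Numbering refers to arXiv:2203.16270.
\bibitem{SW} J. E. Steif and M. Warfheimer. The critical contact process in a randomly evolving environment dies out. \emph{ALEA} 4 (2008), 337--357.
\bibitem{Sw} J. M. Swart. The contact process seen from a typical infected site. \emph{J. Theoret. Probab.} 22 (2009).
\end{thebibliography}

\end{document}
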